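# A short proof of the correspondence theorem for coaction functors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaliszewski, Landstad and Quigg proved that a coaction functor has the correspondence property if and only if it is Morita compatible and functorial for generalized homomorphisms. We give a short proof of this theorem and of the theorem on which it rests, the maximalization of possibly degenerate homomorphisms. We also prove that the ideal property is equivalent to functoriality for generalized homomorphisms, which they left open.

## 1. Known results and what is new

Buss, Echterhoff and Willett characterized the crossed-product functors that extend to correspondences [BEW, Theorem 4.9]. Kaliszewski, Landstad and Quigg [KLQ] proved the following analogue for coactions. (We use the numbering of the January 2017 arXiv version.)

> **Main theorem** [KLQ, Theorem 5.9]. A coaction functor has the correspondence property if and only if it is Morita compatible and functorial for generalized homomorphisms.

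Its statement and proof depend on their other theorem, [KLQ, Theorem 3.9], which maximalizes a possibly degenerate equivariant homomorphism $A\to M(B)$. The nondegenerate case is due to Fischer [F] and was revisited in [KOQ, BKQT]. The proofs in [KLQ] are the only ones I know of the two general theorems.

We prove both at full strength, as Theorems 1 and 3. There are two simplifications.

1. **A single formula gives equivariance.** In [KLQ], a degenerate homomorphism is carried through the three stages of Fischer's construction. This takes eight lemmas (3.1–3.8), covering idealizers, cocycles on subalgebras and $\mathcal K$-strict extensions. We use covariance to write down the final coaction on generators, in (3) below. No cocycle then has to be restricted or transported.

2. **We enlarge the module to make it full.** In [KLQ], a correspondence ${}_AX_B$ is factored through $\mathcal K(X)$ and the ideal $J$ generated by its inner products. This requires identifying $J^m$ inside $B^m$, deriving the ideal property (4.6, 4.12), extending Morita compatibility to non-full bimodules (5.6), and inducing in stages. We apply Morita compatibility to $X\oplus B$, which is always full, and all four steps disappear.

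The new result is Theorem 4: the ideal property is equivalent to functoriality for generalized homomorphisms. It settles the question in [KLQ, Remark 4.11] and is not needed for the main theorem.

We use no result of [KLQ]. Nor do we use nondegenerate functoriality, exactness or the universal property of maximalization. The constructions we import are those needed to state the theorems, and are listed as (F1)–(F3). The tools are classical: compression by a rank-one projection is used to construct maximalizations in [EKQ], and linking algebras and invariant corners are used in [EKQR, KOQ, BEW].

## 2. The setting

As in [KLQ], $G$ is a second countable locally compact group. Put $S=C^*(G)$ and $\mathbb K=\mathcal K(L^2G)$, and let $\lambda$ be the left regular representation. Brackets $[\,\cdot\,]$ denote closed linear span. Tensor products are minimal. Nondegenerate homomorphisms are extended to multipliers without change of notation.

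Coactions $\delta\colon A\to M(A\otimes S)$ satisfy $[\delta(A)(1\otimes S)]=A\otimes S$. For coactions $(A,\delta)$ and $(B,\epsilon)$, a possibly degenerate homomorphism $\phi\colon A\to M(B)$ is *equivariant* if
$$
\epsilon(\phi(a))(1\otimes c)=(\phi\otimes\mathrm{id})\bigl(\delta(a)(1\otimes c)\bigr)\qquad(a\in A,\ c\in S).\tag{1}
$$

**(F1) Double crossed products** [EKQR, Appendix A; EKQ]. Let $DA=A\rtimes_\delta G\rtimes_{\hat\delta}G$ be the full double crossed product. There are canonical nondegenerate homomorphisms
$$
j_A\colon A\to M(DA),\qquad \mathbb K=C_0(G)\rtimes G\to M(DA).
$$
We suppress the second from the notation, so that $DA=[j_A(A)\mathbb K]$.

Let $V\in M(\mathbb K\otimes S)$ be the unitary given by multiplication by the function $s\mapsto s$. The covariance relation and the definition of the double dual coaction give
$$
V(j_A(a)\otimes1)V^*=(j_A\otimes\mathrm{id})(\delta(a)),\qquad \hat{\hat\delta}(j_A(a))=j_A(a)\otimes1 .
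$$
The canonical surjection $\Phi_A\colon DA\to A\otimes\mathbb K$ sends $j_A(a)k$ to $(\mathrm{id}\otimes\lambda)(\delta(a))(1\otimes k)$.

An equivariant $\phi\colon A\to M(B)$ induces a homomorphism $D\phi=\phi\rtimes G\rtimes G\colon DA\to M(DB)$ [EKQR, Lemma A.46 and Remark A.8(4)], given by
$$
D\phi\bigl(j_A(a)k\bigr)=j_B(\phi(a))\,k.\tag{2}
$$

**(F2) The definition of $A^m$** [F; KOQ, Lemmas 3.1–3.2 and §4]. The map $\tilde\delta=\operatorname{Ad}V\circ\hat{\hat\delta}$ is a coaction on $DA$ with $\tilde\delta(k)=k\otimes1$ for $k\in\mathbb K$. It restricts to a coaction $\delta^m$ on the relative commutant
$$
A^m=\{x\in M(DA): xk=kx\in DA\ \text{ for all }k\in\mathbb K\}.
$$
The map $x\otimes k\mapsto xk$ is an isomorphism, by which we identify
$$
DA=A^m\otimes\mathbb K .
$$
Then $M(A^m)$ is the commutant of $\mathbb K$ in $M(DA)$, and $\tilde\delta$ is $\delta^m\otimes\mathrm{id}$ up to the order of the tensor factors. The maximalization map $\psi_A\colon A^m\to A$ is defined by $\Phi_A=\psi_A\otimes\mathrm{id}$.

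## 3. Maximalizing homomorphisms

**Theorem 1** ([KLQ, Theorem 3.9]). *Let $\phi\colon A\to M(B)$ be equivariant and possibly degenerate. There is a unique homomorphism $\phi^m\colon A^m\to M(B^m)$ with $D\phi=\phi^m\otimes\mathrm{id}$. It has the following properties.*

*(a) $\phi^m$ is equivariant.*

*(b) $\Phi_B\circ D\phi=(\phi\otimes\mathrm{id})\circ\Phi_A$ and $\psi_B\circ\phi^m=\phi\circ\psi_A$.*

*(c) If $\phi(A)\subset B$, then $\phi^m(A^m)\subset B^m$. If $\phi$ is nondegenerate, so is $\phi^m$.*

*(d) Let $\pi\colon B\to M(C)$ be equivariant. If $\phi(A)\subset B$ or $\pi$ is nondegenerate, then $(\pi\circ\phi)^m=\pi^m\circ\phi^m$.*

**Proof.** By (2) and its adjoint, $D\phi$ is a $\mathbb K$-bimodule map. Fix a rank-one projection $e\in\mathbb K$. Then $D\phi$ maps $A^m\otimes e$ into $eM(DB)e=M(B^m)\otimes e$. So $D\phi(x\otimes e)=\phi^m(x)\otimes e$ defines a homomorphism $\phi^m$. Since $[\mathbb Ke\mathbb K]=\mathbb K$, we get $D\phi=\phi^m\otimes\mathrm{id}$. Uniqueness is clear.

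(a) The covariance relation says that $\tilde\delta\circ j_A=(j_A\otimes\mathrm{id})\circ\delta$. Both sides are nondegenerate homomorphisms, so
$$
\tilde\delta\bigl(j_A(a)k\bigr)=(j_A\otimes\mathrm{id})(\delta(a))\,(k\otimes1)\qquad(a\in M(A),\ k\in\mathbb K).\tag{3}
$$
The same formula holds for $B$. Applying (2) to elementary tensors shows that, for $z\in A\otimes S$,
$$
(D\phi\otimes\mathrm{id})\bigl((j_A\otimes\mathrm{id})(z)(k\otimes1)\bigr)
=(j_B\otimes\mathrm{id})\bigl((\phi\otimes\mathrm{id})(z)\bigr)(k\otimes1).
$$
Take $z=\delta(a)(1\otimes c)$ with $a\in A$, and put $y=j_A(a)k$. By (1) and (3), the last equation becomes
$$
(D\phi\otimes\mathrm{id})\bigl(\tilde\delta(y)(1\otimes c)\bigr)=\tilde\epsilon(D\phi(y))(1\otimes c).
$$
By linearity and continuity this holds for all $y\in DA$. For $y=x\otimes e$ it is equation (1) for $\phi^m$, tensored with $e$.

(b) Apply $\mathrm{id}\otimes\lambda$ to (1) and multiply on the right by $1\otimes l$, where $l\in\mathbb K$. The result is the first identity evaluated at $j_A(a)k$ with $k=\lambda(c)l$. These elements span a dense subspace of $DA$, so the first identity holds. Evaluating it at $x\otimes e$ gives the second.

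(c) If $\phi(A)\subset B$, then $D\phi(DA)\subset DB$ by (2). If $\phi$ is nondegenerate, then
$$
[D\phi(DA)\,DB]=[j_B(\phi(A))\,\mathbb K\,DB]=DB.
$$
In both cases, compress by $e$.

(d) The composite $\pi\circ\phi$ is equivariant, as one sees by applying $\pi\otimes\mathrm{id}$ to (1). By (2), $D\pi(j_B(b)k)=j_C(\pi(b))k$ for $b\in B$. When $\pi$ is nondegenerate, this extends to $b\in M(B)$ by strict continuity. In either case we may take $b=\phi(a)$, and we obtain $D\pi\circ D\phi=D(\pi\circ\phi)$. Evaluate at $x\otimes e$. ∎

## 4. Correspondences as corners

Let $(X,\zeta)$ be an $(A,\delta)$–$(B,\epsilon)$ correspondence coaction, with left action $\varphi\colon A\to M(\mathcal K(X))$. We assume neither that $\varphi$ is nondegenerate nor that $X$ is full. Call a projection $p$ *fixed* by a coaction $\gamma$ if $\gamma(p)=p\otimes1$.

**(F3) Linking algebras and the definition of $X^m$.** The linking algebra
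$$
L=\mathcal K(X\oplus B)=\begin{pmatrix}\mathcal K(X)&X\\ X^*&B\end{pmatrix}
$$
carries a coaction that fixes the diagonal projections $p,q\in M(L)$ and restricts to $\zeta$ on $X=pLq$ and to $\epsilon$ on $B=qLq$ [EKQR, Lemma 2.22 and Proposition 2.30]. Since $[\zeta(X)(1\otimes S)]=X\otimes S$, the compatibility condition $\zeta(ax)=\delta(a)\zeta(x)$ says that $\varphi\colon A\to pM(L)p$ is equivariant.

The double crossed product $DX=X\rtimes G\rtimes G$ is a $D\mathcal K(X)$–$DB$ Hilbert bimodule [EKQR, Chapter 3; KOQ, §6], so $\mathbb K$ acts on it from both sides. By definition,
$$
X^m=\{x\in M(DX):kx=xk\in DX\ \text{ for all }k\in\mathbb K\},
$$
and $A^m$ acts on $X^m$ through $\varphi^m$.

The next lemma contains everything we need about this definition.

**Lemma 2.** *Let $(C,\gamma)$ be a coaction and let $p,q\in M(C)$ be fixed projections. Then $j_C(p),j_C(q)\in M(C^m)$. Denoting them again by $p,q$, we have*
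$$
(pCq)^m=p\,C^m q,
$$
*compatibly with products and adjoints. If $[CqC]=C$, then $[C^mqC^m]=C^m$. For an equivariant $\varphi\colon A\to M(pCp)=pM(C)p$, the map $\varphi^m$ is the same whether computed in $pCp$ or in $C$.*

**Proof.** Realize the first crossed product as
$$
R=C\rtimes_\gamma G=[(\mathrm{id}\otimes\lambda)(\gamma(C))\,(1\otimes C_0(G))]\subset M(C\otimes\mathbb K).
$$
The crossed product of $pCq$ is given by the same formula. The images of $p,q$ are $p\otimes1,q\otimes1$, which commute with $C_0(G)$ and are fixed by the dual action. Hence $(pCq)\rtimes G=pRq$. It also follows that $j_C(p),j_C(q)$ commute with $\mathbb K$, so they lie in $M(C^m)$.

The canonical map $(qRq)\rtimes G\to R\rtimes G$ is isometric. Indeed, each nondegenerate covariant representation of $qRq$ is the $q$-corner of the covariant representation of $R$ induced from it through $Rq$. The same holds for $p$. Completing $C_c(G,pRq)=pC_c(G,R)q$ therefore gives
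$$
D(pCq)=p(DC)q=pC^mq\otimes\mathbb K,
$$
with all operations inherited from $DC$. An element $x$ of the relative commutant satisfies $xe=exe=z\otimes e$ for some $z\in pC^mq$, and hence $x=z\otimes1$. Thus the relative commutant is $pC^mq$.

If $[CqC]=C$, then $DC=[\mathbb K\,j_C(C)\,q\,j_C(C)\,\mathbb K]=[DC\,q\,DC]$, and we compress by $e$. Finally, under the identifications above $j_{pCp}$ is the restriction of $j_C$, so the assertion about $\varphi^m$ follows from (2). ∎

## 5. The main theorem

A *coaction functor* $\tau$ is a functor on the category of coactions and equivariant homomorphisms $A\to B$, together with natural equivariant surjections $A^m\to A^\tau\to A^n$ that factor the canonical map onto the normalization. Put
$$
N_A=\ker(A^m\to A^\tau),\qquad 
X^m\text{-}\operatorname{Ind}N_B=\{a\in A^m: aX^m\subset[X^mN_B]\}.
$$
The three properties in the main theorem are as follows.

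- **(G)** *Functoriality for generalized homomorphisms.* For every equivariant $\phi\colon A\to M(B)$, the map $\phi^m$ descends to $A^\tau\to M(B^\tau)$. Equivalently, $\phi^m(N_A)B^m\subset N_B$.
- **(M)** *Morita compatibility.* $N_A=X^m\text{-}\operatorname{Ind}N_B$ for every $A$–$B$ imprimitivity-bimodule coaction $X$.
- **(C)** *The correspondence property.* $N_A\subset X^m\text{-}\operatorname{Ind}N_B$ for every $A$–$B$ correspondence coaction $X$.

**Theorem 3** ([KLQ, Theorem 5.9]). *A coaction functor satisfies* (C) *if and only if it satisfies* (G) *and* (M).

**Proof.** Assume (G) and (M), and let $X,\varphi,L,p,q$ be as in (F3). The Hilbert $B$-module $Lq=X\oplus B$ is full, so it is an $L$–$B$ imprimitivity bimodule. By Lemma 2, $(Lq)^m=L^mq$ and $X^m=pL^mq$. Apply (G) to $\varphi\colon A\to M(L)$ and then (M) to $Lq$:
$$
N_AX^m=\varphi^m(N_A)\,pL^mq\ \subset\ N_L\,q\ \subset\ [N_LL^mq]\ \subset\ [L^mq\,N_B].
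$$
Multiplying on the left by $p$ gives $N_AX^m\subset[X^mN_B]$, which is (C).

Conversely, assume (C). For $X=B$ with left action $\phi$, we have $X^m=B^m$ with left action $\phi^m$, so (C) for this correspondence is (G).

Now let $X$ be an imprimitivity bimodule, so that $A=pLp$ and $X^*=qLp$. Since $[LqL]=L$, Lemma 2 gives
$$
(X^*)^m=(X^m)^*,\qquad [X^m(X^m)^*]=A^m.
$$
Applying (C) to $X^*$ and taking adjoints yields $X^mN_B\subset[N_AX^m]$. So every $a\in X^m\text{-}\operatorname{Ind}N_B$ satisfies $aX^m\subset[N_AX^m]$. Multiplying on the right by $(X^m)^*$ gives $aA^m\subset N_A$, and hence $a\in N_A$. The opposite inclusion is (C) for $X$. This proves (M). ∎

## 6. A strengthening: the ideal property suffices

An ideal $J$ of a coaction $(E,\gamma)$ is *strongly invariant* if $[\gamma(J)(1\otimes S)]=J\otimes S$. The functor $\tau$ has the *ideal property* if $i^\tau$ is injective for each inclusion $i\colon J\to E$ of such an ideal. Equivalently,
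$$
x\in J^m\ \text{ and }\ i^m(x)\in N_E\quad\Longrightarrow\quad x\in N_J.\tag{I}
$$

**Theorem 4.** *For a coaction functor,* (I) *and* (G) *are equivalent. Consequently,* (C) *holds if and only if* (M) *and* (I) *hold.*

The implication (G) ⇒ (I) is [KLQ, Proposition 4.12]. For the converse we follow the strategy used for actions in [BEW, Lemma 3.3], and supply the invariant subalgebra asked for in [KLQ, Remark 4.11].

**Proof.** For $i\colon J\to E$ as above, let $r\colon E\to M(J)$ be the canonical nondegenerate map. It is equivariant: for $y\in E$, both $\gamma|_J(r(y))$ and $(r\otimes\mathrm{id})(\gamma(y))$ act on $[\gamma(J)(1\otimes S)]=J\otimes S$ as multiplication by $\gamma(y)$. By Theorem 1(d),
$$
r^m(i^m(x))=x\qquad(x\in J^m).\tag{4}
$$
If (G) holds and $i^m(x)\in N_E$, then (4) gives $xJ^m\subset N_J$, so $x\in N_J$. This proves (I).

Now assume (I), and let $\phi\colon A\to M(B)$ be equivariant. The sum $E=\phi(A)+B$ is a $C^*$-subalgebra of $M(B)$ containing $B$. By (1),
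$$
[\epsilon(E)(1\otimes S)]=[\phi(A)\otimes S+B\otimes S]=E\otimes S.
$$
A coaction restricts to a coaction on any nondegenerate subalgebra of the multiplier algebra that satisfies this equality [Q, Lemma 1.6]. So $E$ carries a coaction for which $J=B$ is a strongly invariant ideal. Moreover $\phi=r\circ s$, where $s\colon A\to E$ is $\phi$ with its codomain restricted.

The image $Di(DB)=[j_E(B)\mathbb K]=[\mathbb K\,j_E(B)]$ is self-adjoint and is stable under left multiplication by $j_E(E)$ and by $\mathbb K$. It is therefore an ideal of $DE$, so $i^m(B^m)$ is an ideal of $E^m$. Given $n\in N_A$ and $b\in B^m$, we can thus write
$$
s^m(n)\,i^m(b)=i^m(x)\qquad\text{for some }x\in B^m.
$$
Naturality of $A^m\to A^\tau$ gives $s^m(n)\in N_E$, so $x\in N_B$ by (I). Applying $r^m$, and using (4) and Theorem 1(d), gives $\phi^m(n)b=x\in N_B$. This is (G). ∎

The first half of the proof used (G) only for the nondegenerate map $r$. Hence functoriality for nondegenerate homomorphisms is also equivalent to (G).

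## References

**[BEW]** A. Buss, S. Echterhoff and R. Willett, *Exotic crossed products and the Baum–Connes conjecture*, J. Reine Angew. Math. **740** (2018), 111–159; arXiv:1409.4332.

**[BKQT]** E. Bédos, S. Kaliszewski, J. Quigg and J. Turk, *Coactions on C\*-algebras and universal properties*, arXiv:2212.04539.

**[EKQ]** S. Echterhoff, S. Kaliszewski and J. Quigg, *Maximal coactions*, Internat. J. Math. **15** (2004), 47–61.

**[EKQR]** S. Echterhoff, S. Kaliszewski, J. Quigg and I. Raeburn, *A categorical approach to imprimitivity theorems for C\*-dynamical systems*, Mem. Amer. Math. Soc. **180** (2006), no. 850.

**[F]** R. Fischer, *Maximal coactions of quantum groups*, SFB 478 preprint 350, Universität Münster, 2004.

**[KLQ]** S. Kaliszewski, M. B. Landstad and J. Quigg, *Coaction functors, II*, Pacific J. Math. **293** (2018), 301–339; arXiv:1701.02007.

**[KOQ]** S. Kaliszewski, T. Omland and J. Quigg, *Dualities for maximal coactions*, J. Aust. Math. Soc. **102** (2017), 224–254; arXiv:1510.08047.

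**[Q]** J. Quigg, *Full and reduced C\*-coactions*, Math. Proc. Cambridge Philos. Soc. **116** (1994), 435–450.
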